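\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\numberwithin{equation}{section}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Mean growth and zeros via a pointwise estimate]
{Mean growth and zeros of solutions of linear differential equations via a pointwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gr\"ohn, Nicolau and R\"atty\"a proved that normal solutions of $f''+Af=0$ in the unit disc lie in a Hardy space whenever $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure. We give a short proof, valid for all solutions, which uses one differential inequality along radii and the John--Nirenberg theorem. The same inequality shows that the zeros are uniformly separated, and that all solutions are in the Nevanlinna class if the measure is merely finite.
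\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be analytic in the unit disc $\D$. This note concerns the equation
\begin{equation} \label{eq:de}
f''+Af=0.
\end{equation}
A meromorphic function $w$ in $\D$ whose Schwarzian derivative
\begin{equation*}
S_w=\left(\frac{w''}{w'}\right)'-\frac12\left(\frac{w''}{w'}\right)^2
\end{equation*}
equals $2A$ is a quotient of two solutions of \eqref{eq:de} \cite[Theorem~6.1]{L}. Their Wronskian is constant, so $1/w'$ is the square of a solution. Our purpose is to give a simple proof of the theorem of Gr\"ohn, Nicolau and R\"atty\"a \cite[Theorem~8 and Corollary~9]{GNR} which places $1/w'$ and $f$ in Hardy spaces. The method also gives their theorem on zeros \cite[Theorem~1]{GNR}.

We first fix the notation. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant~$C$. For $0<p<\infty$, an analytic function $f$ is in the Hardy space $H^p$ if
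\begin{equation*}
\nm{f}_{H^p}^p=\sup_{0<r<1}\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta<\infty .
\end{equation*}
A meromorphic function $f$ is normal if
\begin{equation*}
\sigma(f)=\sup_{z\in\D}\,(1-|z|^2)\,\frac{|f'(z)|}{1+|f(z)|^2}<\infty;
\end{equation*}
note that $\sigma(1/f)=\sigma(f)$. The average of $\psi\in L^1(\partial\D)$ over an arc $I$ of length $|I|$ is denoted by $\psi_I$, and
\begin{equation*}
\nm{\psi}_{\BMO}=|\psi_{\partial\D}|+\sup_I\frac1{|I|}\int_I|\psi(\zeta)-\psi_I|\,|d\zeta|.
\end{equation*}
The $H^2$ functions whose boundary values have finite $\BMO$ norm form $\BMOA$.

For $a\in\D$ let $\varphi_a(z)=(a-z)/(1-\overline az)$ and $A_a=(A\circ\varphi_a)(\varphi_a')^2$, and let $m$ be the area measure. As in \cite{GNR}, $A\in F^p$ means that $|A(z)|^p(1-|z|^2)^{2p-1}\,dm(z)$ is a Carleson measure, that is,
\begin{equation} \label{eq:Fp}
\begin{split}
\nm{A}_{F^p}^p&=\sup_{a\in\D}\int_\D|A(z)|^p(1-|z|^2)^{2p-1}|\varphi_a'(z)|\,dm(z)\\
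&=\sup_{a\in\D}\int_\D|A_a(z)|^p(1-|z|^2)^{2p-1}\,dm(z)<\infty .
\end{split}
\end{equation}
The two integrals agree by a change of variable. Since $|A_a|^p$ is subharmonic,
\begin{equation} \label{eq:growth}
|A(a)|(1-|a|^2)^2=|A_a(0)|\lesssim\nm{A}_{F^p},\quad a\in\D,\quad p=1,2,
\end{equation}
and in particular $F^1\subset F^2$. The closest earlier results are the following.
\begin{itemize}
\item[(i)] If $\nm{A}_{F^2}$ is small in terms of $p$, then all solutions of \eqref{eq:de} are in $H^p$. This is due to Pommerenke \cite{P} for $p=2$ and to R\"atty\"a \cite{R2} in general.

\item[(ii)] If $A\in F^2$, then normal solutions are in $H^p$ for small $p$ \cite{GNR}. The proof is a stopping time construction, in which estimates of Bishop and Jones \cite{BJ} are adapted to a family of chord-arc domains.

\item[(iii)] The zeros of each non-trivial solution are uniformly separated if $A\in F^1$ \cite{GNR}. Gr\"ohn and Nicolau \cite{GN} extended this to every $F^p$ by an inductive geometric construction.

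\item[(iv)] Gr\"ohn \cite{G} removed the normality assumption from (ii), by showing that each non-trivial solution is a Blaschke product times $e^g$ with $g\in\BMOA$. His proof uses \cite{GN}, estimates for locally univalent functions and for interpolating Blaschke products, the nonlinear inequality \cite[Corollary~7]{BJ}, and the exponential integrability of $\BMOA$ functions.
\end{itemize}
Of these tools, the proof below needs only exponential integrability, that is, the John--Nirenberg theorem. It requires no information about the zeros of the solution.

\section{Results}

We associate with $A$ the two functions
\begin{equation*}
b(z)=\int_0^z(z-\xi)A(\xi)\,d\xi,\qquad
G(\zeta)=\int_0^1|A(s\zeta)|^2(1-s)^3\,ds,
\end{equation*}
where $z\in\D$ and $\zeta\in\partial\D$. Thus $b''=A$ and $b(0)=b'(0)=0$. All our results come from the following estimate, which needs no growth condition on $A$.

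\begin{proposition} \label{prop:point}
If $A$ is analytic in $\D$, then every non-trivial solution $f$ of \eqref{eq:de} satisfies
\begin{equation*}
|f(r\zeta)|\le\big(|f(0)|+\sqrt2\,r\,|f'(0)|\big)\exp\big(G(\zeta)-\Real b(r\zeta)\big)
\end{equation*}
for all $0<r<1$ and $\zeta\in\partial\D$.
\end{proposition}

The usual Gronwall argument, as in \cite{H}, puts $\int_0^1|A(s\zeta)|(1-s)\,ds$ in the exponent. In Proposition~\ref{prop:point} the term linear in $A$ keeps its cancellation, and only the quadratic term carries an absolute value. This splitting is modelled on the asymptotic integration theory of Hartman and Wintner \cite{HW}, by which $Y''+Y'+qY=0$ with $q\in L^2(0,\infty)$ has a solution asymptotic to $\exp(-\int_0^tq)$. The substitution $s=r(1-e^{-t})$ brings \eqref{eq:de} on a radius to this form, and Proposition~\ref{prop:point} is a non-asymptotic upper bound of the same type.

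\subsection{Solutions in Hardy spaces}

If $A\in F^2$, then both $b$ and $G$ have bounded mean oscillation. This gives the main result.

\begin{theorem} \label{thm:main}
There is an absolute constant $c>0$ with the following property. If $A\in F^2$, $0<p<\infty$ and $p\,(\nm{A}_{F^2}+\nm{A}_{F^2}^2)\le c$, then every solution $f$ of \eqref{eq:de} satisfies
\begin{equation*}
\nm{f}_{H^p}\le2^{1/p}\big(|f(0)|+\sqrt2\,|f'(0)|\big).
\end{equation*}
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Corollary~9]{GNR} and its extension \cite[Corollary~2]{G}, although not the factorization in (iv). We next state it for Schwarzian derivatives, as in \cite[Theorem~8]{GNR}. Normality now serves only to estimate the initial values.

\begin{corollary} \label{cor:schwarzian}
Let $w$ be meromorphic in $\D$, and let $|S_w(z)|^2(1-|z|^2)^3\,dm(z)$ be a Carleson measure. Then there is $p_0=p_0(\nm{S_w}_{F^2})>0$ such that $1/w'\in H^p$ for $0<p\le p_0$. If in addition $w'$ is normal, then for these $p$
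\begin{equation} \label{eq:schwarzian}
\nm{1/w'}_{H^p}\le C(p)\,\big(1+\sigma(w')\big)^2\max\big\{1,1/|w'(0)|\big\}.
\end{equation}
\end{corollary}

The bound in \cite[Theorem~8]{GNR} is stated in terms of $p$, $\nm{S_w}_{F^2}$ and $\sigma(w')$ only. A normalization such as $|w'(0)|\ge1$ has to be understood there, because $w(z)=\varepsilon z$ has $S_w=0$, $\sigma(w')=0$ and $\nm{1/w'}_{H^p}=1/\varepsilon$. This example shows that the last factor in \eqref{eq:schwarzian} is necessary and of the correct order.

\subsection{Zeros and the Nevanlinna class}

A sequence $\{z_n\}\subset\D$ is uniformly separated when the products $\prod_{n\ne k}|\varphi_{z_k}(z_n)|$ have a positive lower bound independent of $k$. Proposition~\ref{prop:point} gives an explicit one.

\begin{theorem} \label{thm:zeros}
If $A\in F^2$ and $\{z_n\}$ is the zero-sequence of a non-trivial solution of \eqref{eq:de}, then for every $k$
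\begin{equation*}
\prod_{n\ne k}\left|\frac{z_k-z_n}{1-\overline z_kz_n}\right|\ge\frac1{\sqrt2}\exp\left(-\frac{\nm{A}_{F^2}^2}{\pi}\right).
\end{equation*}
\end{theorem}

As $F^1\subset F^2$, this includes \cite[Theorem~1]{GNR}. It is a quantitative form of the case $p=2$ of the result of \cite{GN} quoted in (iii).

Finally, denote
\begin{equation*}
J(A)=\frac1\pi\int_\D|A(z)|^2(1-|z|^2)^3\,dm(z),
\end{equation*}
so that $\nm{A}_{F^2}^2=\pi\sup_{a\in\D}J(A_a)$. The discussion after \cite[Proposition~5]{GNR} raises the question of whether $J(A)<\infty$ forces all solutions into the Nevanlinna class, at least when $|A(z)|(1-|z|^2)^2$ is bounded. The answer is affirmative even without the latter condition. We are not aware of an earlier proof.

\begin{corollary} \label{cor:N}
If $A$ is analytic in $\D$ and $J(A)<\infty$, then every solution $f$ of \eqref{eq:de} is in the Nevanlinna class. More precisely, for $0<r<1$,
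\begin{equation*}
\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta
\le\log^+\big(|f(0)|+\sqrt2\,|f'(0)|\big)+J(A)^{1/2}+J(A).
\end{equation*}
\end{corollary}

\section{Proof of Proposition~\ref{prop:point}}

Fix $r$ and $\zeta$. For $0\le s\le r$ let $y(s)=f(s\zeta)$ and $\alpha(s)=\zeta^2A(s\zeta)$, so that $y''=-\alpha y$. Define
\begin{equation*}
v=(r-s)y',\qquad u=y+v,\qquad E=|u|^2+|v|^2 .
\end{equation*}
Then $E(r)=|f(r\zeta)|^2$ and $\sqrt{E(0)}\le|f(0)|+\sqrt2\,r|f'(0)|$. Since
\begin{equation*}
u'=(r-s)y''=-(r-s)\,\alpha\,(u-v),\qquad v'=u'-y',
\end{equation*}
we have
\begin{equation*}
\tfrac12E'=-(r-s)\Real\big(\alpha\,(u-v)(\overline u+\overline v)\big)-(r-s)|y'|^2 .
\end{equation*}
Here $(u-v)(\overline u+\overline v)=E+R$, where $R=-2|v|^2+2i\Imag(u\overline v)$ satisfies
\begin{equation*}
|R|\le2|v|\sqrt E=2(r-s)|y'|\sqrt E .
\end{equation*}
The inequality $2XY-Y^2\le X^2$, with $Y=|y'|$, therefore gives
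\begin{align*}
\tfrac12E'&\le-(r-s)(\Real\alpha)E+(r-s)\Big(2(r-s)|\alpha|\sqrt E\,|y'|-|y'|^2\Big)\\
&\le\Big(-(r-s)\Real\alpha+(r-s)^3|\alpha|^2\Big)E .
\end{align*}
Integrating this differential inequality, we obtain
\begin{equation*}
\sqrt{E(r)}\le\sqrt{E(0)}\,\exp\left(-\Real\int_0^r(r-s)\alpha(s)\,ds+\int_0^r(r-s)^3|\alpha(s)|^2\,ds\right).
\end{equation*}
The first integral equals $b(r\zeta)$, and the second is at most $G(\zeta)$. \qed

\section{Proof of Theorem~\ref{thm:main}}

We use the John--Nirenberg theorem in the following form.

\begin{oldtheorem}[{\cite{JN}; see also \cite[Chapter~VI]{Ga}}] \label{thm:JN}
There is an absolute constant $c_0>0$ such that $\frac1{2\pi}\int_{\partial\D}e^{|\psi(\zeta)|}\,|d\zeta|\le2$ whenever $\nm{\psi}_{\BMO}\le c_0$.
\end{oldtheorem}

The next lemma consists of routine estimates which do not involve \eqref{eq:de}. The assertions on $b$ are well known, see \cite[Theorem~3.2]{R1}, but we include the proofs.

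\begin{lemma} \label{lem:bmo}
Let $A$ be analytic in $\D$.
\begin{enumerate}
\item[\rm (i)] $\nm{b}_{H^2}^2\le J(A)$ and $G_{\partial\D}\le J(A)$.
\item[\rm (ii)] If $K=\nm{A}_{F^2}<\infty$, then $\nm{b}_{\BMO}\lesssim K$ and $\nm{G}_{\BMO}\lesssim K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $h(z)=\sum c_nz^n$ is analytic in $\D$, then by Parseval's formula
\begin{equation} \label{eq:parseval}
|h'(0)|^2+J(h'')=|c_1|^2+\sum_{n=2}^\infty\frac{6n(n-1)}{(n+1)(n+2)}\,|c_n|^2\ge\nm{h-h(0)}_{H^2}^2 .
\end{equation}
The choice $h=b$ gives the first estimate. The mean $M(s)$ of $|A|^2$ on the circle $|z|=s$ is non-decreasing, and so
\begin{equation*}
G_{\partial\D}=\int_0^1M(s)(1-s)^3\,ds\le\int_0^1M(\sqrt s)(1-s)^3\,ds=J(A).
\end{equation*}

(ii) By (i), only the mean oscillations need to be estimated. From \eqref{eq:growth}, Cauchy's estimate and integration we get
\begin{equation} \label{eq:three}
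|A(z)|\lesssim\frac K{(1-|z|)^2},\quad|A'(z)|\lesssim\frac K{(1-|z|)^3},\quad|b'(z)|\lesssim\frac K{1-|z|}.
\end{equation}
Let $I$ be an arc with midpoint $\zeta_0$. Put $\delta=|I|/(4\pi)\le1/2$, $a=(1-\delta)\zeta_0$ and $Q=\{s\zeta:\zeta\in I,\ 1-\delta<s<1\}$. Then $|\varphi_a'|\gtrsim1/|I|$ on $Q\cup I$.

Write $G=G_1+G_2$, where $G_1$ is the integral over $0<s<1-\delta$. By \eqref{eq:three},
\begin{equation*}
\left|\frac d{d\theta}G_1(e^{i\theta})\right|\lesssim K^2\int_0^{1-\delta}\frac{ds}{(1-s)^2}\lesssim\frac{K^2}{|I|},
\end{equation*}
so $|G_1-G_1(\zeta_0)|\lesssim K^2$ on $I$. By \eqref{eq:Fp},
\begin{equation*}
\frac1{|I|}\int_IG_2(\zeta)\,|d\zeta|\le\frac2{|I|}\int_Q|A(z)|^2(1-|z|^2)^3\,dm(z)\lesssim K^2 .
\end{equation*}
Hence $\nm{G}_{\BMO}\lesssim K^2$.

The function $h=b\circ\varphi_a$ satisfies $|h'(z)|\lesssim K/(1-|z|^2)$ by \eqref{eq:three}, and $h''(z)=A_a(z)+2\overline a\,h'(z)/(1-\overline az)$. A change of variable and \eqref{eq:parseval} yield
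\begin{align*}
\frac1{|I|}\int_I|b(\zeta)-b(a)|^2\,|d\zeta|&\lesssim\nm{h-h(0)}_{H^2}^2\\
&\lesssim K^2+J(A_a)+K^2\int_\D\frac{1-|z|^2}{|1-\overline az|^2}\,dm(z)\lesssim K^2,
\end{align*}
since the last integrand has mean at most one on each circle $|z|=s$. Hence $\nm{b}_{\BMO}\lesssim K$.
\end{proof}

To prove Theorem~\ref{thm:main}, let $\psi_r(\zeta)=G(\zeta)-\Real b(r\zeta)$ for $0<r<1$. By Poisson's formula $b(r\zeta)$ is an average of rotations of the boundary function of $b$, so Lemma~\ref{lem:bmo} gives $\nm{\psi_r}_{\BMO}\le C(K+K^2)$ with an absolute constant $C$. Let $c=c_0/C$. If $p(K+K^2)\le c$, then Proposition~\ref{prop:point} and Theorem~\ref{thm:JN}, applied to $p\psi_r$, show that
\begin{equation*}
\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\le2\,\big(|f(0)|+\sqrt2\,|f'(0)|\big)^p,\quad0<r<1 .
\end{equation*}
This is the assertion. \qed

\section{Proof of Corollary~\ref{cor:schwarzian}}

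Being locally square integrable, $S_w$ has no poles. Thus $A=S_w/2\in F^2$, and $1/w'=f^2$ for a solution $f$ of \eqref{eq:de}. For $0<p\le p_0(\nm{S_w}_{F^2})$, Theorem~\ref{thm:main} gives
\begin{equation} \label{eq:square}
\nm{1/w'}_{H^p}=\nm{f}_{H^{2p}}^2\le2^{1/p}\big(|f(0)|+\sqrt2\,|f'(0)|\big)^2,
\end{equation}
which proves the first claim.

Write $\lambda=\max\{1,|f(0)|\}$ and $|f'(0)|=L\lambda$. As $\lambda^2=\max\{1,1/|w'(0)|\}$, it remains to bound $L$, and we may assume $L\ge1$. Then \eqref{eq:square} implies $|f''(z)|\le C_1L\lambda$ for $|z|\le1/2$, where $C_1=C_1(p)\ge1$. Suppose that $L\ge8C_1$. By Taylor's formula,
\begin{equation*}
|f(z)-1-f'(0)z|\le2\lambda+8C_1\lambda/L<4\lambda=|f'(0)z|,\quad|z|=4/L .
\end{equation*}
Rouch\'e's theorem provides a point $z_0$ with $|z_0|<4/L\le1/2$ and $f(z_0)=1$. At this point $|f'(z_0)|\ge L\lambda-4C_1\lambda\ge L/2$, and so
\begin{equation*}
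\sigma(w')=\sigma(f^2)\ge(1-|z_0|^2)|f'(z_0)|\ge3L/8 .
\end{equation*}
Thus $L\le8C_1+3\sigma(w')$ in all cases, and \eqref{eq:schwarzian} follows from \eqref{eq:square}. \qed

\section{Proof of Theorem~\ref{thm:zeros}}

As in the proof of \cite[Theorem~1]{GNR}, we move a zero to the origin and apply Jensen's formula. Let $f$ be the solution and $a=z_k$. Differentiation shows that $g(z)=(1-\overline az)f(\varphi_a(z))$ solves $g''+A_ag=0$. Its zeros are the points $\varphi_a(z_n)$, and $g(0)=0\ne g'(0)$. Apply Proposition~\ref{prop:point} and Lemma~\ref{lem:bmo}(i) to this equation. The harmonic term $\Real b$ has mean zero on each circle $|z|=r$, and therefore
\begin{equation*}
\sum_{n\ne k}\log^+\frac r{|\varphi_a(z_n)|}
=\frac1{2\pi}\int_0^{2\pi}\log\frac{|g(re^{i\theta})|}{r\,|g'(0)|}\,d\theta
\le\log\sqrt2+J(A_a).
\end{equation*}
Since $J(A_a)\le\nm{A}_{F^2}^2/\pi$, the result follows as $r\to1^-$. \qed

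\section{Proof of Corollary~\ref{cor:N}}

By Proposition~\ref{prop:point},
\begin{equation*}
\log^+|f(r\zeta)|\le\log^+\big(|f(0)|+\sqrt2\,|f'(0)|\big)+|b(r\zeta)|+G(\zeta).
\end{equation*}
Average over $\zeta\in\partial\D$, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:bmo}(i). \qed

\end{document}
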